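\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\def \O {\mathcal{O}}
\def \H {\mathcal{H}}
\def \J {\mathcal{J}}
\def \Q {\mathbb{Q}}
\def \P {\mathbb{P}}
\def \Z {\mathbb{Z}}
\def \C {\mathbb{C}}
\def \ge {\geqslant}
\def \le {\leqslant}
\def \eps {\varepsilon}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}

\title[Singular double quadrics]{Birational rigidity of singular
double quadrics of arbitrary dimension}
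\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a terminal factorial double cover of a smooth $n$-dimensional
quadric branched over a section by a hypersurface of degree $2n-2$.
When the branch divisor has ordinary singular points, we prove that $X$ is
birationally rigid if and only if their multiplicities are at most $2n-4$
and, for $n=3$, the branch divisor contains no non-reduced conic. This extends
Shramov's theorem on nodal threefolds to all dimensions and multiplicities,
and also corrects it. We treat non-isolated singularities as well: for
$n\ge 5$ the variety $X$ is birationally superrigid whenever its
singularities are quadratic of rank at least $3$.
\end{abstract}

\maketitle

\section{Introduction}

A Fano variety with terminal $\Q$-factorial singularities and Picard number
$1$ is the simplest kind of Mori fibration, and one would like to know which
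other Mori fibrations are birational to it. Such a variety $X$ is
\emph{birationally rigid} if, up to isomorphism, there are no others. It is
\emph{birationally superrigid} if in addition $\Bir(X)=\Aut(X)$.

Double quadrics of index one are among the oldest examples. Smooth ones are
rigid in dimension three~\cite{Iskovskikh} and superrigid in higher
dimensions~\cite{Pukhlikov-double}. Threefolds with one node were treated
in~\cite{Grinenko}, and the main theorem of~\cite{Shramov} asserts the rigidity
of all $\Q$-factorial nodal ones. Johnstone~\cite{Johnstone} proved
superrigidity in dimension at least $6$ when the branch divisor has quadratic
singularities of rank at least $6$, and remarked that rank $4$ can be handled
in dimensions $4$ and $5$. For double covers of $\P^n$, $n\ge4$, ordinary
points of multiplicity at most $2n-4$ were treated by Cheltsov~\cite{Cheltsov}.
Double points of rank $3$ were studied on sextic double solids in~\cite{KOPP}
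and on quartics in~\cite{Pukhlikov-rank3}, while a $cA_2$ point can make a
quartic non-rigid~\cite{CortiMella}. Our aim is to determine exactly which
double quadrics with ordinary singularities are rigid, in every dimension.

Let $Q\subset\P^{n+1}$ be a smooth quadric, $n\ge3$, and put $d=n-1$. Let
$B\subset Q$ be cut out by a hypersurface of degree $2d$, and let
$\pi\colon X\to Q$ be the double cover branched over $B$, with involution
$\delta$. The pull-back $H$ of the hyperplane class equals $-K_X$, and $H^n=4$.
\emph{We always assume that $X$ is terminal and factorial}, so that
$\Cl(X)=\Z H$. A singular point of $B$ is \emph{ordinary} if its projectivized
tangent cone is smooth. For $n=3$, a \emph{double line} is a non-reduced plane
section of $Q$.

\begin{theorem}\label{main}
Suppose that all singular points of $B$ are ordinary.

1. Let $n\ge4$. If all their multiplicities are at most $2n-4$, then $X$ is
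birationally superrigid. Otherwise $X$ is not birationally rigid.

2. Let $n=3$. Then $X$ is birationally rigid if and only if all singular points
of $B$ are double points and $B$ contains no double line as a subscheme. In
this case $\Bir(X)$ is generated by $\Aut(X)$ and the involutions $\tau_\Gamma$
of section~\ref{section:involutions}, where $\Gamma$ runs over the lines on $X$
with $\pi(\Gamma)\not\subset B$.
\end{theorem}

\begin{remark}
An ordinary point of $B$ gives a terminal point of $X$ exactly when its
multiplicity is at most $2n-3$. Factoriality is automatic in statement~1 by
Grothendieck's theorem, and is equivalent to $\Q$-factoriality in statement~2.
\end{remark}

\begin{remark}
The condition on double lines does not appear in~\cite{Shramov}, but it cannot
be omitted: Example~\ref{example} is a non-rigid factorial threefold with four
nodes. The last lemma of~\cite[\S4]{Shramov} excludes a curve on the branch
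divisor by means of a line tangent to $B$ at a general point of that curve.
For a double line, the only such line is the curve itself.
\end{remark}

In higher dimensions we can allow worse singularities. Let $p$ be a singular
point of $B$ of multiplicity $m$, and let $f_m$ be the leading form of a local
equation $f$ of $B$. Let $r$ be the codimension of $\{df_m=0\}$ in $T_pQ$.
Thus $r=n$ at an ordinary point, and $r$ is the rank of $f_2$ if $m=2$. Let
$q$ be the quadratic form on $T_pQ$ whose zeros are the lines on $Q$ through
$p$. We call $p$ \emph{admissible} if either
\begin{itemize}
\item[(i)] $m\le 2r-4$, or
\item[(ii)] $m=r=2$, and $q$ is not identically zero on the kernel of $f_2$.
\end{itemize}
The kernel in (ii) has dimension $n-2$, so the condition on it always holds
for $n\ge5$.

\begin{theorem}\label{general}
If $n\ge4$ and all singular points of $B$ are admissible, then $X$ is
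birationally superrigid. In particular, this is so if $n\ge5$ and $X$ has only
quadratic singularities of rank at least $3$, isolated or not.
\end{theorem}

Section~\ref{section:preliminaries} sets up the method of maximal
singularities. Sections~\ref{section:points}--\ref{section:rank3} exclude
maximal centers and prove Theorem~\ref{general}.
Section~\ref{section:involutions} proves the sufficiency in
Theorem~\ref{main} for $n=3$. The necessity follows from the next statement,
proved in section~\ref{section:nonrigid}. It makes no assumption on the
remaining singular points of $X$.

\begin{proposition}\label{nonrigid}
The variety $X$ is not birationally rigid in each of the following cases:

a) $B$ has an ordinary point of multiplicity $2n-3$;

b) $n=3$ and $X$ has a singular point that is not of type $cA_1$;

c) $n=3$ and $B$ contains a double line.
\end{proposition}

We do not treat double points of rank $3$ for $n=3$, nor those violating (ii)
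for $n=4$. We also do not list all Mori fibrations in the non-rigid cases.
The ground field is $\C$, and degrees are taken with respect to $H$.

\section{Preliminaries on the method of maximal singularities}
\label{section:preliminaries}

We refer to~\cite{KM} and~\cite{Pukhlikov-book} for background. Let
$\H\subset|\mu H|$ be a linear system without fixed components. We write $D$
for $\frac1\mu$ times a general member, so that $D\sim_\Q H$. A \emph{maximal
center} is the center of a divisor with negative discrepancy for
$(X,\frac1\mu\H)$. By the Noether--Fano inequality, a birational map from $X$
to a Mori fibration is an isomorphism unless its linear system has a maximal
center. As $X$ is smooth in codimension two, a subvariety $Z$ of codimension
two is a maximal center exactly when $\mult_ZD>1$.

We use inversion of adjunction in the following form~\cite{Kawakita-IA}. If $S$
is a normal prime divisor on $V$ not contained in the support of $\Delta\ge0$,
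then a pair $(V,S+\Delta)$ is log canonical near $S$ if and only if the pair
induced on $S$ by adjunction is log canonical.

\begin{lemma}\label{sections}
Let $Z$ be a maximal center of codimension $c\ge3$, let $P\in Z$ be general,
and let $3\le k\le c$. Let $Q_V$ be a general $k$-dimensional linear section
of $Q$ through $p=\pi(P)$, and $V=\pi^{-1}(Q_V)$. Then $P$ is the center of a
divisor with negative discrepancy for $(V,\frac1\mu\H|_V)$.
\end{lemma}
\begin{proof}
For $k=c$ apply Bertini's theorem on a log resolution. Suppose the claim holds
for $V$, and let $V'$ be its general hyperplane section through $P$; it is
normal. The pair $(V,V'+\frac1\mu\H|_V)$ is not log canonical at $P$, and hence
neither is $(V',\frac1\mu\H|_{V'})$. For such a pair the discrepancies of
divisors with center $P$ are unbounded below.
\end{proof}

If $p\in B$ and the leading form of $f|_{Q_V}$ is not a square, then $\ord_p$
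extends uniquely to a valuation $v_P$ on $V$, with values in $\frac12\Z$.

\begin{lemma}\label{mult}
In this situation $v_P(D|_V)\le1$.
\end{lemma}
\begin{proof}
The divisor $\pi_*(D|_V)$ is equivalent to twice a hyperplane section and has
multiplicity $2v_P(D|_V)$ at $p$. If this exceeds $2$, it contains all lines
on $Q_V$ through $p$. They sweep out a divisor, whereas $\H|_V$ has no fixed
components.
\end{proof}

Note also that if $B$ is singular along a subvariety of codimension $c$ in $Q$,
then $r\le c$ at each of its points. Indeed, its tangent cone lies in
$\{df_m=0\}$.

\section{Excluding maximal centers: points}
\label{section:points}

In this section $Z$ is a maximal center of codimension at least $3$, with
general point $P$.

\begin{lemma}\label{smooth}
The point $P$ is singular on $X$.
\end{lemma}
\begin{proof}
Otherwise the $4n^2$-inequality~\cite[Chapter~2]{Pukhlikov-book} gives
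$\mult_P(D_1\cdot D_2)>4\mu^2$ for general $D_1,D_2\in\H$. This is impossible,
since the cycle has degree $4\mu^2$ and $|H|$ defines a finite morphism.
\end{proof}

The next statement is local. Its proof follows Cheltsov's use of the vanishing
theorem in~\cite{Cheltsov}.

\begin{proposition}\label{local}
Let $P\in V=\{y^2=f\}$ be a germ of dimension $r$, where $f$ has an ordinary
point of multiplicity $m$, $2\le m\le2r-4$. Let $D$ be an effective
$\Q$-Cartier divisor with $\nu=v_P(D)\le1$. Then every divisor with center $P$
has non-negative discrepancy for $(V,D)$.
\end{proposition}
\begin{proof}
Let $\sigma\colon\tilde V\to V$ be the normalized pull-back of the blow-up of
the origin in $\C^r$. Let $G$ be the pull-back of the exceptional $\P^{r-1}$,
and let $E$ be its support. Put $h=-G|_E$ and $B_m=\{f_m=0\}\subset\P^{r-1}$.
For even $m$, the divisor $E=G$ is the double cover of $\P^{r-1}$ branched over
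$B_m$, and its different is $\Theta=0$. For odd $m$ we have $G=2E$,
$E=\P^{r-1}$ and $\Theta=\frac12B_m$. In both cases
$K_E+\Theta\sim_\Q(\frac m2-r)h$, and
\begin{equation}\label{discrepancy}
K_{\tilde V}+E+\tilde D=\sigma^*(K_V+D)+\Big(r-\frac m2-\nu\Big)G.
\end{equation}
The divisor $G$ is Cartier and its coefficient is at least $1$. So it is enough
to show that $(\tilde V,E+\tilde D)$ is log canonical near $E$. Equivalently,
we need $(E,\Theta+\Delta)$ to be log canonical, where
$\Delta=\tilde D|_E\sim_\Q\nu h$.

The smooth hypersurface $\Phi=\{w^m=f_m\}\subset\P^r$ has a natural finite map
$\phi\colon\Phi\to E$, and
$$\phi^*(K_E+\Theta)=K_\Phi-\Big(\frac m2-1\Big)\{w=0\}.$$
On a smooth hypersurface, an effective divisor equivalent to $\nu$ hyperplane
sections has multiplicity at most $\nu$ along every curve
(see~\cite[Proposition~5]{Pukhlikov-hyp}; if $\Phi$ is a surface, then it is a
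quadric and this is clear). Hence for $\lambda<1$ the pair
$(\Phi,\lambda\phi^*\Delta)$ is Kawamata log terminal outside a finite set, and
so is $(E,\Theta+\lambda\Delta)$.

Let $\J$ be the multiplier ideal of the last pair. The divisor
$$-h-(K_E+\Theta+\lambda\Delta)\sim_\Q\Big(r-\frac m2-1-\lambda\nu\Big)h$$
is ample, so $H^1(\J(-h))=0$ by Nadel vanishing. Thus $H^0(\O_E(-h))=0$
surjects onto the finite-dimensional space $\O_E/\J$, and $\J=\O_E$. Now let
$\lambda$ tend to $1$.
\end{proof}

\begin{corollary}\label{typei}
The point $\pi(P)$ is not of type \textup{(i)}.
\end{corollary}
\begin{proof}
Otherwise $3\le r\le\operatorname{codim}Z$, and $f_m$ defines a smooth
hypersurface in a general $\P^{r-1}$. Apply Lemma~\ref{sections} with $k=r$,
then Lemma~\ref{mult} and Proposition~\ref{local}.
\end{proof}

\section{Excluding maximal centers: codimension two}
\label{section:codim2}

In this section $n\ge3$ and all singular points of $B$ are admissible.
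Intersection numbers on normal surfaces are taken in the sense of Mumford.

\begin{lemma}\label{sheets}
Let $\bar Z\not\subset B$ be a subvariety of codimension two in $Q$. Let $p$
be a general point of a component $\Lambda$ of $\bar Z\cap B$. Suppose that
$\bar Z$ is smooth at $p$ and that $\Lambda$ has multiplicity $2k$ in
$B|_{\bar Z}$. Let $\bar S\ni p$ be a smooth surface germ meeting $\bar Z$ along
a smooth curve $\bar C$ transversal to $\Lambda$, such that $T_p\bar S$ gives a
general line in the normal space of $\bar Z$. Then the two curves $C$, $C'$
over $\bar C$ on the normalization of $\pi^{-1}(\bar S)$ have local intersection
number at least $k/2$.
\end{lemma}
\begin{proof}
Choose coordinates with $\bar Z=\{t_1=t_2=0\}$ and $\Lambda=\{t_1=t_2=x=0\}$.
Give $x,t_1,t_2$ the weights $1,k,k$, and the other coordinates weight $0$. The
leading form of $f$, with coefficients evaluated at $p$, is either
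$x^jl(t)$ with $j<k$, or $cx^{2k}+x^kl(t)+\rho(t)$. Here $l$ is linear and
$\rho$ is quadratic. If this form were a square, then $B$ would be singular
along $\Lambda$, so $r\le3$, and the quadratic part of $f$ would have rank at
most $1$. Such a point is not admissible. So the form is not a square, and
neither is its restriction to a general direction $(t_1:t_2)$.

Now blow up $\bar S$ with weights $(1,k)$, and normalize the double cover. By
the above, the pull-back $G$ of the exceptional curve has irreducible support,
and $G^2=-2/k$. By symmetry $G$ has coefficient $k/2$ in the pull-backs of both
$C$ and $C'$. Hence $C\cdot C'\ge-\frac{k^2}4G^2=\frac k2$.
\end{proof}

\begin{proposition}\label{codim2}
Let $Z$ be a maximal center of codimension two. Then $n=3$ and $Z$ is a line.
If $\pi(Z)\subset B$, then $B$ contains a double line.
\end{proposition}
\begin{proof}
Put $\bar Z=\pi(Z)$ and let $p\in\bar Z$ be general. A line on $Q$ through $p$
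that is not contained in $\bar Z$ is not contained in $\pi(\Bs\H)$.

\emph{Case 1: $\bar Z\subset B$} (cf.~\cite{Iskovskikh}, \cite{Shramov}).
The pull-back of a line tangent to $B$ at $p$ has degree $2$, and has
multiplicity $2$ over $p$. Since $\mult_ZD>1$, all these lines lie in $\bar Z$.
They form a quadric cone of dimension $n-2$ and rank at least $n-2$. As $\bar Z$
is smooth at $p$, the rank is $1$. Hence $n=3$, the curve $\bar Z$ is a line,
and the tangent plane to $B$ at $p$ is the unique plane that cuts out $2\bar Z$
on $Q$. Thus $B$ contains this double line.

\emph{Case 2: $\bar Z\not\subset B$ and $Z=\delta Z$.} The preimage of a
general line through $p$ meets $Z$ twice. So $2\ge2\mult_ZD$, a contradiction.

\emph{Case 3: $Z\ne\delta Z$.} Intersecting two members of $\H$ gives
$e=\deg\bar Z=\deg Z\le3$. Let $\bar C$ be the intersection of $\bar Z$ with a
general three-dimensional linear section $Q_3$ of $Q$. It is a line, a conic or
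a twisted cubic. If $e=1$, then $n\le4$. Assuming $(n,e)\ne(3,1)$, we choose a
smooth surface $\bar S\supset\bar C$ as follows.
\begin{itemize}
\item If $e=1$, take the second plane on $Q$ through $\bar C$. Then
$\bar C^2=1$.
\item If $e=2$, take a general hyperplane section of $Q_3$ through $\bar C$.
Then $\bar C^2=2$.
\item If $e=3$, take a general quadric section of $Q_3$ through $\bar C$. Then
$\bar C^2=1$.
\end{itemize}
Lemma~\ref{sheets} applies at every point of $\bar C\cap B$. For $e=1$ this
is because the normal direction of $\bar S$ at a point takes all values as
$\bar C$ rotates about that point. So on the normalization $S$ of
$\pi^{-1}(\bar S)$ we have
$$\gamma=C\cdot C'\ge de/2\ge e,\qquad C^2=C'^2=\bar C^2-\gamma.$$
Write $D|_S=aC+a'C'+\Omega$, where $\Omega$ contains neither curve. We may
assume $a\ge a'$, so that $a>1$. If $e\le2$, then
$$0\le\Omega\cdot C'=e-(a-a')\gamma-a'e\le e(1-a)<0.$$
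If $e=3$, then $\Omega$ moves without fixed components. From
$H\cdot\Omega=8-3a-3a'\ge0$ we get $a'<5/3$, and
\begin{multline*}
0\le\Omega^2=8-6(a+a')+\tfrac12(a+a')^2-(\gamma-\tfrac12)(a-a')^2\le\\
\le(a-1)(6a'-8-2a)-2a'^2<0.
\end{multline*}
Both cases are impossible.
\end{proof}

\section{Excluding maximal centers: double points of rank three}
\label{section:rank3}

In this section $n\ge4$ and all singular points of $B$ are admissible. Suppose
that a maximal center exists. By Proposition~\ref{codim2}, Lemma~\ref{smooth}
and Corollary~\ref{typei}, its general point $P$ lies over a point $p$ of
type~(ii). We derive a contradiction, which proves Theorem~\ref{general}.

Take $V$ as in Lemma~\ref{sections} with $k=3$, and restrict $D$ to $V$. Then
$P$ is an isolated double point of rank $3$. The kernel of $f_2$ in $T_pQ_V$ is
a line, and by (ii) it \emph{does not lie on $Q_V$}. As in~\cite{CortiMella},
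we use the classification of divisorial contractions.

\begin{lemma}\label{weights}
In suitable analytic coordinates $V=\{\xi_1\xi_2+\xi_3^2+\xi_4^N=0\}$, and
there is a weighted blow-up with exceptional divisor $F$, valuation $v$ and
discrepancy $a$, such that $b=v(D)>a$ and one of the following holds.

1. The weights are $(s,2t-s,t,1)$ with $s\le t\le N/2$, and $a=t$,
$F^3=\frac2{s(2t-s)}$.

2. The weights are $(1,5,3,2)$, and $N=3$, $a=4$, $F^3=\frac15$.
\end{lemma}
\begin{proof}
Add a high power of the maximal ideal of $P$ to the base ideal of $\H|_V$. The
pair stays non-canonical. The new ideal can be transferred to the factorial
threefold $\xi_1\xi_2+\xi_3^2+\xi_4^N(1+\xi_4)=0$, which has the same analytic
germ. There its canonical threshold is computed by the exceptional divisor of
an extremal divisorial contraction~\cite[Proposition~2.10]{Corti}, necessarily
centered at the origin. By~\cite[Theorem~1.1]{Kawakita-cA1} every such
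contraction is one of the listed blow-ups.
\end{proof}

For an arc through $P$, possibly given by Puiseux series, put
$$e=\min_i\frac{\ord\xi_i}{v(\xi_i)}.$$
The order of $D$ along the arc is at least $be$. For a curve, the sum of the
numbers $e$ over its branches is the intersection number of its strict
transform with $F$. Since $\H|_V$ has no fixed components,
\begin{equation}\label{nef}
4-\lambda b^2F^3=(H-bF)^2(H-\lambda F)\ge0
\quad\text{if $H-\lambda F$ is nef.}
\end{equation}

\begin{lemma}
The weights are $(1,3,2,1)$, $(1,5,3,1)$ or $(1,5,3,2)$.
\end{lemma}
\begin{proof}
The kernel of $f_2$ is the direction of the $\xi_4$-axis. If $s\ge2$, then the
hyperplanes through this line have $v\ge2$, and their only common point on
$Q_V$ is $p$. So $H-2F$ is nef, which contradicts~\eqref{nef} because
$t^2F^3\ge2$. Thus $s=1$. The divisor $H-F$ is always nef, so
$2t^2<4(2t-1)$ and $t\le3$. Finally, $t=1$ contradicts Lemma~\ref{mult}.
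\end{proof}

The exceptional divisor of the ordinary blow-up of $P$ is the cone
$\xi_1\xi_2+\xi_3^2=0$. It is a double cover of the plane $\P(T_pQ_V)$. Let
$L=\{\xi_2=\xi_3=0\}$, and let $\bar L$ be its image in this plane.

\begin{lemma}\label{twolines}
The line $\bar L$ is cut out by one of finitely many hyperplanes in $\P(T_pQ)$
that do not depend on $V$. It meets the conic $q=0$ in two distinct points.
\end{lemma}
\begin{proof}
A general point of $L$ is the tangent direction of an arc with $e\ge1$ and of
multiplicity at most $2$. One may take $(c\tau,-\tau^{N-1}/c,0,\tau)$ if
$N\ge4$, and $(c\tau^2,0,i\tau^3,\tau^2)$ if $N=3$. Since $b>2\ge2v_P(D)$, the
strict transform of $D$ contains $L$.

Fix $D$ on $X$ before choosing $V$. Then $\bar L$ is a component of a general
plane section of the projectivized tangent cone of $\pi_*D$. So it comes from
a component of that cone which is a hyperplane. The restriction of $q$ to a
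hyperplane has rank at least $n-2\ge2$, and the second claim follows.
\end{proof}

Write $Q_V=\{x_0z+q=0\}$ with $p=(1:0:\dots:0)$, $q=x_1x_2+x_3^2$ and
$\bar L=\{x_3=0\}$, and work in the chart $x_0=1$. The surfaces
$\bar S_\lambda=\{x_3=\lambda q\}$ are smooth hyperplane sections of $Q_V$.
They contain the lines $\ell_j=\{x_j=x_3=0\}$, $j=1,2$, neither of which is the
kernel of $f_2$. Put $S_\lambda=\pi^{-1}(\bar S_\lambda)$.

\begin{lemma}
We have $L=\delta L$.
\end{lemma}
\begin{proof}
Suppose not. Then the linear part of $x_3$ is proportional to $\xi_3+c\xi_2$.
A linear change that preserves the equation and the weights makes $c=0$. For
general $\lambda$ the surface $S=S_\lambda$ is given in $V$ by
$\xi_3=\phi(\xi_1,\xi_2,\xi_4)$, where $\phi$ has order $2$. Up to scaling
$\lambda$, the restriction of its quadratic part to $L$ is
$\phi_2+\lambda x_1x_2$ with $\phi_2$ fixed. This form has two distinct zeros
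$O_1$, $O_2$, and its coefficient at $\xi_4^2$ is general. Hence $P$ is a point
of type $A_k$ on $S$, with $k=2$ if $N=3$ and $k=3$ otherwise.

Resolve $P$ minimally, and let $E_1=L,\dots,E_k=\delta L$ be the exceptional
chain. The strict transform $C_j$ of $\pi^{-1}(\ell_j)$ meets $E_1$ and $E_k$
transversally, and
$$H\sim C_1+C_2+2\sum E_i,\qquad C_j^2=-2.$$
If $C_j$ is reducible, write $C_j=\Gamma_j+\Gamma_j'$, where $\Gamma_j$ meets
$E_1$, and put $\gamma_j=\Gamma_j\cdot\Gamma_j'$. Then
$\Gamma_j^2=\Gamma_j'^2=-1-\gamma_j$. By Lemma~\ref{twolines}, the line $\ell_j$
is a general generator of a fixed cone $\bar Z$ of codimension two in $Q$. So
Lemma~\ref{sheets} applies at the points of $\ell_j\cap B$ other than $p$, and
$\gamma_j\ge1/2$. Write the pull-back of $D$ as
$$\sum_i(2-\eps_i)E_i+
\sum_j\big((1-\alpha_j)\Gamma_j+(1-\alpha_j')\Gamma_j'\big)+\Omega,$$
where $\Omega$ is the moving part. For irreducible $C_j$ we understand
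$\Gamma_j$, $\Gamma_j'$ as its two branches, with $\alpha_j=\alpha_j'$.
Proposition~\ref{codim2}, applied to the components of $\pi^{-1}(\bar Z)$, gives
$0\le\alpha_j,\alpha_j'\le1$.

Put $\eps=\eps_1$, $\eps'=\eps_k$, $\alpha=\frac12(\alpha_1+\alpha_2)$ and
$\alpha'=\frac12(\alpha_1'+\alpha_2')$. Then
\begin{align*}
\Omega^2={}&-\eps^2-\eps'^2-\sum_i(\eps_i-\eps_{i+1})^2\\
&+\sum_j\big(2\eps\alpha_j+2\eps'\alpha_j'-\alpha_j^2-\alpha_j'^2
-\gamma_j(\alpha_j-\alpha_j')^2\big)\\
\le{}&-\eps^2-\eps'^2-\tfrac12(\eps-\eps')^2+4\eps\alpha+4\eps'\alpha'
-2\alpha^2-2\alpha'^2-(\alpha-\alpha')^2\\
={}&8\eps\alpha-\tfrac16(3\eps'-\eps-4\alpha')^2
-\tfrac13(\alpha'-2\eps-3\alpha)^2.
\end{align*}
If $\eps<0$, then $\Omega^2\ge0$ forces $\alpha=0$ and $\alpha'=2\eps<0$, which
is impossible. Therefore
\begin{equation}\label{energy}
\eps\ge0,\qquad\Omega^2\le8\eps\alpha.
\end{equation}

\emph{Weights $(1,3,2,1)$.} A general arc transversal to $E_1$ has $e\ge1$.
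So $2-\eps\ge b>2$, contrary to~\eqref{energy}.

\emph{Weights $(1,5,3,1)$.} Along a general smooth arc through $O_i\in E_1$ we
have $\ord\xi_1=1$ and $\ord\xi_3\ge3$. Hence $\ord\xi_2\ge5$ and $e\ge1$. Each
$\Gamma_j$ passes through at most one of the points $O_i$, so
$$\mult_{O_1}\Omega+\mult_{O_2}\Omega>6-2(2-\eps)-(2-2\alpha)=2(\eps+\alpha).$$
Thus $\Omega^2>2(\eps+\alpha)^2\ge8\eps\alpha$, contrary to~\eqref{energy}.

\emph{Weights $(1,5,3,2)$.} By~\eqref{nef} some curve is negative on
$H-\frac54F$. Since $v(S_\lambda)\ge2$ for all $\lambda$, it lies over $\ell_1$
or $\ell_2$. The branches $\Gamma_j$ have $e\le1$, and the branches $\Gamma_j'$
have $e\le1/5$. So the curve is a line, say $\Gamma_1$, with $e>4/5$. Along it
$\ord\xi_1=1$, $\ord\xi_4\ge2$ and $\ord\xi_3\ge3$, so $\phi$ does not contain
$\xi_1^2$. It follows that a general smooth arc through $O=\Gamma_1\cap E_1$ has
$e\ge1$. Hence
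$$\mult_O\Omega>4-(2-\eps)-(1-\alpha_1)\ge\eps+2\alpha.$$
Thus $\Omega^2>(\eps+2\alpha)^2\ge8\eps\alpha$, again a contradiction.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{general}]
Since $L=\delta L$, the linear part of $x_3$ is proportional to $\xi_2$. We use
$x=(x_1,x_2)$, $\xi_2$, $\xi_3$ as coordinates. Let $O_i$ now denote terms of
weight at least $i$, where $x_1,x_2,\xi_3$ have weights $1,1,2$. After scaling
$\lambda$, on $S_\lambda$ we have
\begin{equation}\label{graph}
\xi_2=\psi(x)+\phi_3(x)+\phi_1(x)\xi_3+O_4,\qquad \xi_1=\xi(x)+O_2.
\end{equation}
Here $\phi_i$ is a form of degree $i$, and $\psi=\phi_2+\lambda x_1x_2$ with
$\phi_2$ independent of $\lambda$. The linear form $\xi$ vanishes on the kernel
of $f_2$, so it is not proportional to $x_1$ or $x_2$.

Let $u=(u_1,u_2)$ with $u_1u_2\ne0$, and choose $\lambda$ so that $\psi(u)=0$.
The smooth conics on $\bar S_\lambda$ tangent to $u$ have expansions
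$x=\tau u+\tau^2w+\dots$, where $w$ is arbitrary modulo $u$. The pull-back of
such a conic has degree $4$ and gives two Puiseux arcs, with numbers $e^+$ and
$e^-$. All but finitely many conics are not contained in $\pi(\Bs\H|_V)$, and
for them
\begin{equation}\label{conic}
b(e^++e^-)\le4.
\end{equation}
On either arc~\eqref{graph} gives $\ord\xi_2\ge\min(3,1+\ord\xi_3)$. The
equation of $V$ then gives $\ord\xi_3\ge\min(2,N/2)$. Thus $e^\pm\ge1$ for the
weights $(1,3,2,1)$, and $e^\pm\ge1/2$ for the weights $(1,5,3,2)$. Both
contradict~\eqref{conic}.

It remains to consider the weights $(1,5,3,1)$, where $N\ge6$ and $b>3$. Suppose
first that infinitely many of our conics satisfy
\begin{equation}\label{contact}
d\psi_u(w)+\phi_3(u)=0.
\end{equation}
Over such a conic put $\xi_3=\tau^2\eta$. Then
$$\xi_2=\tau^3\big(\phi_1(u)\eta+O(\tau)\big),\qquad
\eta^2+\xi(u)\phi_1(u)\eta+O(\tau)=0.$$
The numbers $\theta^\pm=\min(1,\ord\eta)$ for the two arcs satisfy
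$\theta^++\theta^-\ge1$. The orders of the $\xi_i$ are at least
$(1,3+\theta^\pm,2+\theta^\pm,1)$, so $e^\pm\ge(3+\theta^\pm)/5$. Now
\eqref{conic} gives $b\le20/7$, a contradiction.

If $\phi_2$ is not a multiple of $x_1x_2$, then a general $u$ is a simple zero
of the corresponding $\psi$, and~\eqref{contact} can be solved for $w$. So
$\psi=0$ for some $\lambda$, which we fix. If $\phi_3(u)=0$ for some $u$ with
$u_1u_2\ne0$, then~\eqref{contact} holds for all $w$. Hence we may assume that
$\phi_3$ is a non-zero multiple of $x_1^\kappa x_2^{3-\kappa}$ with
$\kappa\ge2$.

The leading form of the equation of $S_\lambda$ is now
$\xi_3^2+\xi\phi_1\xi_3+\xi\phi_3$. It is irreducible by Eisenstein's criterion.
Blow up $p\in\bar S_\lambda$ and normalize the double cover. The pull-back $G$
of the exceptional curve is then irreducible. Let $C$ be the pull-back of the
strict transform of $\ell_2$. Write the pull-back of $D$ as $gG+cC+D_0$, where
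$D_0\ge0$ does not contain $G$ and omits some component of $C$. Intersecting
$D_0$ with that component gives $g-c\le1$. Intersecting it with the preimage of
a general line on $\bar S_\lambda$ meeting $\ell_2$ gives $c\le1$. So
$$g\le2,\qquad D_0\cdot G=2(g-c)\le2.$$

Over the direction $x_1=0$ the function $\eta=\xi_3/x_2^2$ is regular, and its
restriction to $G$ has $\kappa$ zeros, counted with multiplicity. Let $R$ be the
germ of the curve $\eta=\beta x_2$ at these zeros, with $\beta$ general. Then
$R\cdot G=\kappa$, and $R$ is disjoint from $C$. On every branch of $D_0$ we have
$\ord(\eta-\beta x_2)\le\ord x_2$, so $R\cdot D_0\le G\cdot D_0\le2$. On every
branch of $R$ we have $\xi_3=\beta x_2^3$ and $\ord\xi_1=\ord x_2$, whence
$e\ge\ord x_2$. Therefore
$$\kappa b\le R\cdot D\le2\kappa+2\le3\kappa,$$
which contradicts $b>3$.
\end{proof}

\section{Involutions}
\label{section:involutions}

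Let $n=3$, and suppose that $B$ is nodal and contains no double line. By
sections~\ref{section:points} and~\ref{section:codim2}, every maximal center is
a line $\Gamma$ with $\ell=\pi(\Gamma)\not\subset B$. We recall the involution
attached to such a line in~\cite{Iskovskikh} and~\cite{Shramov}.

Blow up the nodes of $X$ over $\ell$, and then the strict transform of
$\Gamma\cup\delta\Gamma$. The latter is a reduced, locally planar curve in the
smooth locus, so the resulting threefold $\hat X$ is terminal. Let $E_P$, $G$
and $G'$ be the exceptional divisors over the nodes $P$, over $\Gamma$ and over
$\delta\Gamma$. Projection from $\ell$ gives an elliptic fibration
$\psi\colon\hat X\to\P^2$ with rational sections $G$ and $G'$, and
$-K_{\hat X}=\psi^*\O(1)$. Let $\tau_\Gamma$ be the fiberwise inversion with
origin $G'$.

\begin{lemma}
If $\Gamma$ is a maximal center of $\H\subset|\mu H|$, then $\tau_\Gamma$ takes
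$\H$ to a subsystem of $|\mu'H|$ with $\mu'<\mu$.
\end{lemma}
\begin{proof}
The divisor $K_{\hat X}$ is $\psi$-trivial, so $\tau=\tau_\Gamma$ is an
isomorphism of $\hat X$ in codimension one~\cite[Theorem~3.52]{KM}. It
preserves $G'$. Exactly two divisors lie over the line $\psi(E_P)$: the divisor
$E_P$, and the transform of the tangent hyperplane section at $\pi(P)$, which
is irreducible by factoriality. Inversion preserves the component met by the
zero section, so it preserves both.

Suppose that $\tau$ also preserves $G$. Then it is biregular on $X$. It induces
an element of $\mathrm{SO}_5$ of order at most $2$, acting as a scalar on the
linear forms that vanish on $\ell$. These form a three-dimensional space with
two-dimensional radical, while the eigenspaces are non-degenerate. So the
element is trivial and $\tau\in\{1,\delta\}$. This is absurd, since $\delta$
interchanges $G$ and $G'$.

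Thus $\tau(G)$ is the transform of a divisor in $|kH|$ with $k>0$. The
transform of $\H$ on $\hat X$ is equivalent to
$-\mu K_{\hat X}+(\mu-\mult_\Gamma\H)G$ modulo $G'$ and the $E_P$. Applying
$\tau$ and pushing forward to $X$, we get
$\mu'=\mu+k(\mu-\mult_\Gamma\H)<\mu$.
\end{proof}

By induction on $\mu$, every birational map from $X$ to a Mori fibration is a
composition of involutions $\tau_\Gamma$ and an isomorphism. This proves the
sufficiency in statement~2 of Theorem~\ref{main}, together with the claim about
$\Bir(X)$. For the relations between the $\tau_\Gamma$ see~\cite[\S5]{Shramov}.

\section{Non-rigid double quadrics}
\label{section:nonrigid}

Here we prove Proposition~\ref{nonrigid}. This also finishes the proof of
Theorem~\ref{main}, because by~\eqref{discrepancy} with $D=0$ and $r=n$ an
ordinary point of multiplicity at least $2n-2$ is not terminal.

\begin{lemma}\label{pencil}
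Let $n=3$. Suppose that a general member of some pencil in $|H|$ is non-normal
or has a singular point that is not Du Val. Then $X$ is birational to a Mori
fibration with a base of positive dimension.
\end{lemma}
\begin{proof}
Such a member is integral and has trivial dualizing sheaf. On the minimal
resolution of its normalization, the anticanonical divisor is effective and
non-zero. So the surface has negative Kodaira dimension. Resolve the pencil and
run the Minimal Model Program over $\P^1$.
\end{proof}

Suppose that $B$ contains a double line. In suitable coordinates this is
$Q\cap\{x_3=x_4=0\}$, and $X$ is given by
\begin{equation}\label{ribbon}
x_0x_4+x_1x_3+x_2^2=0,\qquad y^2=x_3A+x_4A',
\end{equation}
where $A$, $A'$ are cubic forms. On the section $x_4=\lambda x_3$ of $Q$, the
coordinate $x_3$ vanishes to order two along the line. So the preimage of this
section is non-normal, and Lemma~\ref{pencil} proves case~c).

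\begin{example}\label{example}
Let $A$ and $A'$ in~\eqref{ribbon} be general. By Bertini's theorem $B$ is
smooth outside the line $x_2=x_3=x_4=0$. In the chart $x_0=1$ its equation is
$$x_3(A-x_1A')-x_2^2A'=0.$$
So $B$ is singular exactly at the four zeros of $x_0A-x_1A'$ on the line. These
zeros are simple and $A'\ne0$ there, so they are nodes. A nodal threefold $X$
is factorial if its nodes impose independent conditions on cubic forms
(see~\cite{Cynk} and~\cite[\S6]{Shramov}), and four collinear points do so.
Thus $X$ is nodal and factorial, but not birationally rigid.
\end{example}

We turn to cases a) and b). Write $Q=\{x_0z+q(x)=0\}$, where
$x=(x_1,\dots,x_n)$ and the singular point $P$ lies over $x=z=0$. Eliminating
the monomial $x_0z$, we bring the equation of the double cover to the form
$$y^2=x_0^2l(x)^2+x_0g(x)+h(x,z),\qquad\deg g=2d-1,\quad\deg h=2d.$$
Here $l=0$ in case a), and $l$ is a linear form, possibly zero, in case b). Put
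$u=y-x_0l$ and $G=g-2ul$. The equation becomes
$$u^2-h=x_0G.$$

Suppose that $G$ is zero or reducible. Then $n=3$, and some non-zero linear
form $l'$ divides both $l$ and $g$. On the section $l'=\lambda z$ the branch
curve has multiplicity at least $4$ at $\pi(P)$, so Lemma~\ref{pencil} applies.
From now on $G$ is irreducible. We construct a link modelled on the one
in~\cite{CortiMella}.

Let $W\to X$ be the blow-up of $P$ with weight $1$ for the $x_i$ and weight $d$
for $u$. Its exceptional divisor $E=\{G=0\}\subset\P(1^n,d)$ has discrepancy
$1$.

\begin{lemma}
The variety $W$ is terminal.
\end{lemma}
\begin{proof}
At the point $x=0$ of $E$ it has a quotient singularity $\frac1d(1,\dots,1)$,
which is terminal since $n>d$. Elsewhere $E$ is Cartier, and in case~a) it is
smooth there. In case~b) a typical chart of $W$ is
$$G(1,\xi_2,\xi_3,\theta)=t\big(\theta^2-\tilde h(t,\xi_2,\xi_3)\big),
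\qquad E=\{t=0\}.$$

If $l\ne0$, then $E$ has finitely many singular points. At a singular point of
$W$ the term $\theta l$ makes the rank of the quadratic part at least $2$, so
the point is of type $cA$.

If $l=0$, then the irreducible cubic $g=0$ has at most one singular point, a
double point. Over it $W$ can be singular only where $\theta^2=\tilde h$. If the
quadratic part there has rank at least $2$, the point is of type $cA$.
Otherwise it has rank $1$ and $\theta=0$. The cubic part on its kernel then
contains $t\theta^2$ but not $\theta^3$. So it is not a cube, and the point is
of type $cD$.

In either case these are isolated compound Du Val points, hence terminal.
\end{proof}

\begin{proof}[Completion of the proof of Proposition~\ref{nonrigid}]
Let
$$Y=\{sz=G,\ \ sq=h-u^2\}\subset\P(1^{n+1},d,2d-2),$$
with coordinates $x,z,u,s$. Put $T=\{z=0\}\subset X$ and
$E_Y=\{z=0\}\subset Y$. The formulas $s=G/z$ and $x_0=-q/z$ identify
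$X\setminus T$ with $Y\setminus E_Y$.

Let $\Sigma\subset E$ be given by $q=h(x,0)-u^2=0$. The divisor $T\sim H$ is
irreducible and is not contained in $\{G=0\}$, while $T\cap\{G=0\}$ contains a
cone over $\Sigma$. Hence $\dim\Sigma\le n-3$. Now $E_Y$ is the union of a graph
over $E\setminus\{q=0\}$ and a cone over $\Sigma$. So it is irreducible and
generically reduced, and $W\dashrightarrow Y$ maps $E$ birationally onto it.

It follows that $Y$ is a normal complete intersection, and that
$Y\dashrightarrow W$ contracts no divisors. The only point of $Y$ at which the
ambient space is singular is $O=\{x=z=u=0\}$. Since $\Cl(X\setminus T)=0$, the
group $\Cl(Y)$ is generated by $E_Y\sim-K_Y$. Thus $Y$ is a $\Q$-factorial Fano
variety of Picard number $1$.

It remains to check that $Y$ is terminal. Forms of degree $d$ in $x,z,u$ give
a free subsystem of $|-dK_W|$. Fix a divisor $\Xi$ exceptional over $Y$. Let
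$\Delta$ be $\frac1d$ times a general member of this subsystem, and let
$\Delta_Y$ be its transform on $Y$; it passes through $O$. As
$K_W+\Delta\sim_\Q0$, the discrepancies satisfy
$$a(\Xi,Y)=a(\Xi,W,\Delta)+\ord_\Xi\Delta_Y=a(\Xi,W)+\ord_\Xi\Delta_Y.$$
If $\Xi$ is exceptional over $W$, the first summand is positive. Otherwise
$\Xi=T$, whose center on $Y$ is $O$, and the second summand is positive. So $Y$
is terminal. Finally,
$$(-K_Y)^n=\frac{2d-1}{d-1}<4,$$
so $Y$ is not isomorphic to $X$.
\end{proof}

\end{document}
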